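\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lm}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[trm]{Definition}
\newtheorem{rmk}[trm]{Remark}

\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\rr{\overline{\mathcal{R}}}
\def\mm{\overline{\mathcal{M}}}
\def\Mat{\mathrm{Mat}}

\begin{document}
\title{Irreducibility of the $p$-rank strata for Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stratification of the moduli space of double covers by the $p$-rank of the Prym variety, in every odd characteristic. We prove that each stratum is non-empty, irreducible and of the expected codimension, provided that the base curve has positive genus and the Prym variety has dimension at least three. The covers may be \'etale, or ramified at any number of ordered points. Moreover, the general member of each stratum has an ordinary base curve and a Prym variety of $a$-number at most one.
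\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>2$. For $r$ even and $2h-2+r>0$, we consider the moduli stack
\[
\cR_{h,r}=\{\pi\colon Y\to X \mid \pi \text{ a connected double cover},\ X\in\cM_h,\ r \text{ ordered branch points}\}.
\]
It has dimension $3h-3+r$, and the Prym variety $P_\pi$ of a cover has dimension
\[
n=h-1+r/2.
\]
The $p$-rank of $P_\pi$ divides this stack into the strata
\[
\cR^f_{h,r}=\{\pi\in\cR_{h,r}\mid P_\pi \text{ has } p\text{-rank } f\},\qquad 0\le f\le n.
\]
The first questions about such a stratification concern the dimension and the number of components of the strata.

For principally polarized abelian varieties of dimension at least three, the $p$-rank strata are irreducible by the work of Chai and Oort \cite{CO}. Their argument uses Hecke correspondences, which do not act on families of Jacobians or Prym varieties. For Jacobians, the dimensions were found by Faber and van der Geer \cite{FvdG}, and in the hyperelliptic case by Glass and Pries \cite{GP}. Achter and Pries \cite{AP1,AP2} described the boundary and the monodromy of each component, without determining the number of components.

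The closest earlier work on Prym varieties concerns \'etale covers. For $p\ge5$, Ozman and Pries \cite{OP} construct covers with $h/2-1\le f\le h-2$ and with any prescribed $p$-rank of the base. In \cite{C+}, an ordinary curve of genus $3$ with a Prym variety of $p$-rank zero is obtained when $p\equiv5 \pmod 6$ or $p\le19$. These papers leave open the number of components of the strata, and this is the question we answer.

\subsection{The $p$-rank strata for double covers}

Our main result is the following.

\begin{trm}\label{main}
Let $h\ge1$, $n\ge3$ and $0\le f\le n$. Then $\cR^f_{h,r}$ is non-empty and irreducible, of codimension $n-f$ in $\cR_{h,r}$. For its general member, the curve $X$ is ordinary and $P_\pi$ has $a$-number at most one.
\end{trm}

Irreducibility passes to covers with unordered branch points, and to images under the Prym map. In the principally polarized cases we obtain:

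\begin{cor}
Let $n\ge3$. The images of $\cR_{n+1,0}$ and of $\cR_{n,2}$ in $\cA_n$ meet every $p$-rank stratum of $\cA_n$ in a non-empty irreducible set.
\end{cor}

The assumption $n\ge3$ cannot be dropped, see Remark \ref{sharp}. We do not treat irreducibility for $h=0$, nor the finer strata on which the $p$-rank of $X$ is also prescribed.

\subsection{Nilpotent tridiagonal matrices}

A matrix $T\in\Mat_n$ defines a $p$-linear map $x\mapsto Tx^{(p)}$ of $k^n$, where $(p)$ raises all entries to the power $p$. Let $\cN\subset\Mat_n$ be the cone on which this map is nilpotent. Let $L_n$ be the space of symmetric tridiagonal matrices. For $n\ge3$, let $L_n^+\supset L_n$ be the space of symmetric matrices in which the entries $(1,3)$ and $(3,1)$ may be non-zero as well.

\begin{trm}\label{model}
\begin{enumerate}
\item The variety $L_n\cap\cN$ has pure dimension $n-1$ and at most $p+1$ components. It is irreducible when $n$ is odd.
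\item For $n\ge3$, the variety $L_n^+\cap\cN$ is irreducible of dimension $n$.
\end{enumerate}
In both cases the intersection is transverse at the general point of each component, and the general matrix has rank $n-1$.
\end{trm}

The proof uses the Euclidean algorithm in Ore's ring of skew polynomials \cite{Ore}, which presents $L_n\cap\cN$ birationally as a Kummer cover of an affine space.

\subsection{Boundary degenerations}

We degenerate to covers of the kind introduced by Beauville \cite{Be}, in which all nodes are ramified. We take $X$ to be a union of rational curves, each covered by a supersingular elliptic curve. To first order, the Hasse--Witt matrix near such a cover is a symmetric matrix supported on the dual graph of $X$. When $h\ge1$, this graph can be a triangle with a tail, and Theorem \ref{model} shows that only one component of the $p$-rank zero locus passes through the cover. We then prove that every component passes through it.

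The inductive use of purity and clutching maps in Section \ref{sec:boundary} follows the method of \cite{FvdG}, \cite{AP1} and \cite{OP}. The computation in Section \ref{sec:local} is a first-order version, for nodal curves, of the description of Hasse--Witt matrices in \cite{NO}.

\section{Preliminaries on $p$-rank strata}

\subsection{Families of $p$-linear maps}

The \emph{stable rank} of a $p$-linear endomorphism $\varphi$ of an $n$-dimensional space is the rank of $\varphi^n$. We will use the following form of Oort's purity lemma \cite{Oo74}.

\begin{lm}\label{purity}
Let $\varphi$ be a $p$-linear endomorphism of a vector bundle on an irreducible variety $V$, of stable rank at most $f$ everywhere. For $f'\le f$, every component of the locus of stable rank at most $f'$ has codimension at most $f-f'$.
\end{lm}

\begin{proof}
By iteration, it is enough to show that the locus where the stable rank is smaller than its generic value has pure codimension one. We may assume that $V$ is normal and affine.

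The scheme $\{\varphi(x)=x\}$ is affine and \'etale over $V$. It has $p^s$ points over a point of stable rank $s$. By Zariski's main theorem it is a dense open subset of a finite normal $V$-scheme. Since it is affine, its complement has pure codimension one. The image of this complement is the locus in question.
\end{proof}

Fix $x\in k^n$, and consider the open subset of $\Mat_n$ on which $x,\varphi x,\dots,\varphi^{n-1}x$ is a basis. Write
\[
\varphi^nx=\sum_{i=0}^{n-1}c_i\,\varphi^ix .
\]
The matrix can be recovered regularly from this basis and the $c_i$, which are arbitrary. Hence the $c_i$ are part of a system of coordinates. The stable rank is at most $f$ exactly when $c_0=\dots=c_{n-f-1}=0$. In particular, $\cN$ is smooth of codimension $n$ at its points of rank $n-1$.

\begin{defi}
Let $H\colon U\to\Mat_n$ be a morphism from a smooth variety. A point $u\in U$ is \emph{good} if $H(u)\in\cN$ has rank $n-1$ and $H$ is transverse to $\cN$ at $u$.
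\end{defi}

At a good point, the locus of stable rank at most $f$ is smooth of codimension $n-f$, for every $f$. Since $\cN$ is a cone, multiplying $H$ by an invertible function does not change the set of good points.

\subsection{Admissible double covers}\label{sub:adm}

Let $\rr_{h,r}$ be the stack of admissible double covers. It is smooth and proper, its boundary is a normal crossings divisor, and its coarse space is finite over that of $\mm_{h,r}$, see \cite{ACV}. The anti-invariant parts $H^1(Y,\OO_Y)^-$ form a vector bundle of rank $n$, on which Frobenius acts $p$-linearly.

We call the stable rank of Frobenius the \emph{$p$-rank of the cover}, and we denote by $Z^f=Z^f_{h,r}$ the closed locus where it is at most $f$. For a smooth cover, the stable rank and the dimension of the kernel are the $p$-rank and the $a$-number of $P_\pi$. We use the notation $Z^f$ on $\mm_h$ and $\mm_{1,1}$ as well, with the bundle $H^1(X,\OO_X)$ and with $n$ equal to the genus.

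Let $\rr_{h,r,m}$ parametrize admissible covers with $m$ further marked points on $Y$, away from the ramification. Each boundary divisor of $\rr_{h,r}$ is the image of a finite clutching map. There are six types, according to the node of $X$:

\begin{center}
\begin{tabular}{c|l|l|c}
Type & Node of $X$ & Source of the clutching map & $t$\\ \hline
R & ramified, non-separating & $\rr_{h-1,r+2}$ & 0\\
S & ramified, separating & $\rr_{h_1,r_1}\times\rr_{h_2,r_2}$ & 0\\
J & unramified, separating & $\mm_{j,1}\times\rr_{h-j,r,1}$ & 0\\
W & unramified, non-separating & $\mm_{h-1,2}$ (only for $r=0$) & 0\\
T$_1$ & unramified, non-separating & $\rr_{h-1,r,2}$ & 1\\
T$_2$ & unramified, separating & $\rr_{h_1,r_1,1}\times\rr_{h_2,r_2,1}$ & 1
\end{tabular}
\end{center}

A factor $\mm$ means that the cover splits over the corresponding part of the normalization of $X$. The number $t$ is the dimension of the anti-invariant first cohomology of the dual graph of a general $Y$ in the divisor. By the normalization sequence, both $n$ and the $p$-rank equal $t$ plus the sum of the corresponding numbers for the factors. The same holds on $\mm_h$, with $t=1$ for $\Delta_0$ and $t=0$ for the other boundary divisors.

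The factors $\rr_{0,2,m}$ and $\rr_{1,0,m}$ are irreducible and have $n=0$. For the other factors, forgetting the extra marked points (all but one, in the case of $\mm_{1,m}$) preserves the $p$-rank. The forgetful map is flat, with irreducible fibres over the interior. So if no component of $Z^f$ lies in the boundary, then the components upstairs are the full preimages of the components downstairs. In other words, \emph{the extra marked points move freely on each component}.

\section{Boundary degenerations of the $p$-rank strata}\label{sec:boundary}

In this section we compute the dimension of the strata and show that their components reach certain boundary divisors. We rely on two published results:
\begin{itemize}
\item The locus $Z^f\subset\mm_h$ has pure codimension $h-f$, see \cite[Theorem 2.3]{FvdG}.
\item In every characteristic, a complete subvariety of $\cM_h$ has dimension at most $h-2$, see \cite{Lo}.
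\end{itemize}
The fibres of $\cM_{h,r}\to\cM_{h,1}$ are affine. Hence a complete subvariety of $\cR_{h,r}$ has dimension at most $h-1$ if $h\ge2$, and it is a point if $h\le1$.

\begin{prop}\label{dim}
On $\rr_{h,r}$ and on $\mm_h$, the locus $Z^f$ is non-empty of pure codimension $n-f$. None of its components lies in the boundary. If the ambient space has dimension at least two, then every component $V$ meets the boundary, and the following holds.
\begin{itemize}
\item[$(\star)$] Let $\gamma$ be a clutching map. Through each point of $\gamma^{-1}(V)$ there passes a product of components of loci $Z^{f_i}$ of the factors, with $\sum f_i=f-t$, which is contained in $\gamma^{-1}(V)$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on the dimension $d$ of the ambient space. On the one-dimensional spaces $\rr_{0,4}$ and $\mm_{1,1}$, the locus $Z^0$ is the finite non-empty set of supersingular points.

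Let $d\ge2$. The preimage $\gamma^{-1}(Z^f)$ is the union of the products $\prod Z^{f_i}$ with $\sum f_i=f-t$. By induction it has pure dimension $d-1-n+f$ or is empty, and it is non-empty if $t=0$.

By Lemma \ref{purity} we have $\dim V\ge d-n+f$, so $V$ does not lie in the boundary. The number $d-n$ equals $2h-2+r/2$ on $\rr_{h,r}$ and $2h-3$ on $\mm_h$. It exceeds the bounds above for complete subvarieties, so $V$ meets the boundary.

The source and target of $\gamma$ are smooth, so each component of $\gamma^{-1}(V)$ has dimension at least $\dim V-1$. This forces $\dim V=d-n+f$. It also shows that each component of $\gamma^{-1}(V)$ is a component of $\gamma^{-1}(Z^f)$, which is $(\star)$.
\end{proof}

Observe that $Z^0$ is disjoint from the divisors of types T$_1$ and T$_2$.

\begin{lm}\label{ram}
If $h\ge1$, then every component $S$ of $Z^0_{h,r}$ meets the divisor of type \textup{R}.
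\end{lm}

\begin{proof}
We use induction on the dimension, starting with $(h,r)=(1,2)$. Here $Y$ has genus two, and $X$ and $P_\pi$ are double covers of a line whose branch sets have three points in common. Hence $j(X)$ and $j(P_\pi)$ determine the cover up to finitely many choices. On the complete curve $S$ the function $j(P_\pi)$ is constant, so $j(X)$ has a pole. There $X$ has a non-separating node, which must be of type R.

In the remaining cases, $S$ meets a divisor of type R, S, J or W. For type R there is nothing to prove.

Suppose the type is S, or J with $j<h$. Then one factor parametrizes connected covers of curves of positive genus. If this factor is $\rr_{1,0,1}$, it is irreducible and contains a cover with a node of type R. Otherwise the induction hypothesis applies to it. In both cases $(\star)$ gives the result.

The other divisors reduce to these two cases, again by $(\star)$.
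\begin{itemize}
\item For type W, let the two marked points come together. The resulting cover lies on the divisor of type J with $j=h-1$.
\item For type J with $j=h\ge2$, the component of $Z^0\subset\mm_h$ contains a curve with a separating node. This node is of type J with $j<h$.
\item For type J with $j=h=1$, we have $r\ge4$. Moving the marked point of the rational factor to a ramification point creates a node of type S. \qedhere
\end{itemize}
\end{proof}

For a set $\sigma$ of three labels, let $D_\sigma$ be the divisor of type S on which these three branch points lie on a rational tail. It is the image of $\rr_{h,r-2}\times\rr_{0,4}$. We will use the following elementary fact: for $r\ge7$, the graph on the triples $\sigma\subset\{1,\dots,r\}$ in which disjoint triples are adjacent is connected.

\begin{lm}\label{triples}
For $r\ge6$, every component $S$ of $Z^0_{0,r}$ meets every $D_\sigma$.
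\end{lm}

\begin{proof}
Let $r=6$. Then $S$ gives a complete curve in $\mm_{0,6}$, not contained in the boundary. It meets the boundary, but only in the ten divisors $D_\sigma$. Let $m(\sigma)$ be the intersection numbers. Pulling back points under the cross-ratio of the labels $i,j,k,l$ gives
\[
m(ija)+m(ijb)=m(ika)+m(ikb),
\]
where $a,b$ are the other two labels. The group $S_6$ acts doubly transitively on the ten divisors, so the sum-zero part of its permutation representation is irreducible. The relations therefore span this part. Hence all $m(\sigma)$ are equal, and they are positive.

Let $r\ge8$. The component $S$ meets a divisor of type S. Applying $(\star)$ and, if needed, induction to one factor, we see that $S$ meets some $D_\sigma$. Applying them to the factor $\rr_{0,r-2}$, we see that $S$ meets $D_\tau$ for every $\tau$ disjoint from $\sigma$. The connectedness of the graph of triples finishes the proof.
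\end{proof}

\begin{prop}\label{down}
On $\rr_{h,r}$ and on $\mm_h$, every component of $Z^f$ meets $Z^0$.
\end{prop}

\begin{proof}
We use induction on the dimension, the one-dimensional cases being clear. Let $f_0$ be the smallest $p$-rank on a given component. By Lemma \ref{purity} and Proposition \ref{dim}, that component contains a component $V$ of $Z^{f_0}$. The $p$-rank is constant on $V$. Assume that $f_0>0$.

If $V$ meets a boundary divisor, then by $(\star)$ and induction it contains a point of $p$-rank $t$. Hence $f_0=1$, and $V$ meets only divisors with $t=1$. It meets at least one of them. We now use $(\star)$ to find a point of $V$ on a divisor with $t=0$, which is a contradiction.
\begin{itemize}
\item For type T$_1$, or for $\Delta_0\subset\mm_h$, let the two marked points come together. We reach a divisor of type J, respectively $\Delta_1$.
\item For type T$_2$ with some $h_i\ge1$, that factor contributes a component of its locus $Z^0$. It contains a cover with a node of type R, by Lemma \ref{ram} or because the factor is $\rr_{1,0,1}$.
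\item For type T$_2$ with $h_1=h_2=0$, some $r_i$ is at least $4$. Moving the marked point of that factor to a ramification point creates a node of type S. \qedhere
\end{itemize}
\end{proof}

\section{Nilpotent tridiagonal matrices}

In this section we prove Theorem \ref{model}. We write $s_1,\dots,s_n$ for the diagonal entries of $T\in L_n$, and $t_1,\dots,t_{n-1}$ for the entries next to the diagonal. Put $N_n=L_n\cap\cN$, and let $N_n^\circ\subset N_n$ be the open subset where all $t_i$ are non-zero. Let $k\{F\}$ be the skew polynomial ring with $Fc=c^pF$.

\subsection{A Kummer cover}

Suppose that all $t_i$ are non-zero. Set $d_1=1$ and $d_{i+1}=d_i^pt_i$. In the basis $v_i=d_ie_i$ we have
\[
\varphi(v_i)=v_{i+1}+a_iv_i+b_{i-1}v_{i-1},\qquad a_i=d_i^{p-1}s_i,\qquad b_i=(d_{i+1}/d_i)^{p+1},
\]
where $v_0=v_{n+1}=0$. Define monic skew polynomials by $P_0=1$, $P_1=F-a_1$ and
\begin{equation}\label{euclid}
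P_i=(F-a_i)P_{i-1}-b_{i-1}P_{i-2}.
\end{equation}
Then $v_{i+1}=P_i(\varphi)e_1$. Thus $P_n=F^n-\sum c_iF^i$ for the cyclic vector $e_1$, and $T\in\cN$ exactly when $P_n=F^n$.

Conversely, we can run \eqref{euclid} backwards. The coefficient of $F^{i-1}$ determines $a_i$ as a polynomial in the coefficients of $P_i$ and $P_{i-1}$. The remainder then determines $b_{i-1}P_{i-2}$. Hence $(a,b)\mapsto(P_n,P_{n-1})$ is an open immersion of the set where all $b_i\ne0$ into the space of pairs of monic polynomials.

The map $(s,t)\mapsto(a,b)$ is an \'etale Kummer cover, with group $\mu_{p+1}^{n-1}$. We draw two conclusions.
\begin{itemize}
\item The $c_i$ are part of a system of \'etale coordinates. So every point of $N_n^\circ$ is good for the inclusion $L_n\to\Mat_n$.
\item Let $U_n\subset\mathbb A^{n-1}$ be the open set of monic $Q$ of degree $n-1$ for which the algorithm started from $(F^n,Q)$ gives non-zero $b_{n-1},\dots,b_1$. Then $N_n^\circ$ is the cover of $U_n$ defined by $(d_{i+1}/d_i)^{p+1}=b_i(Q)$.
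\end{itemize}

\begin{lm}\label{divisor}
Let $n\ge2$. The set $U_n$ is non-empty. Identify the divisor $\{Q(0)=0\}$ with $\mathbb A^{n-2}$ by writing $Q=Q'F$, where $Q(0)$ denotes the constant term. At the generic point of this divisor:
\begin{enumerate}
\item $b_2,\dots,b_{n-1}$ are units, and they restrict to the functions $b_1',\dots,b_{n-2}'$ attached to $(F^{n-1},Q')$;
\item $a_1$ vanishes to order $1$, and $b_1$ vanishes to order $1+p+\dots+p^{n-1}$.
\end{enumerate}
\end{lm}

\begin{proof}
The set $U_1$ is a point, and we may assume by induction that $U_{n-1}$ is non-empty. On the divisor, the algorithm for $(F^n,Q'F)$ is the algorithm for $(F^{n-1},Q')$ multiplied on the right by $F$. This proves (1). It also shows that all $a_i$ and $b_i$ lie in the local ring $(\OO,\mathfrak m)$ of the divisor, with $a_1,b_1\in\mathfrak m$.

Composing the steps \eqref{euclid} gives
\[
\begin{pmatrix}F^n\\ Q\end{pmatrix}=\begin{pmatrix}A&B\\ A'&B'\end{pmatrix}\begin{pmatrix}F-a_1\\ b_1\end{pmatrix},\qquad A,B,A',B'\in\OO\{F\}.
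\]
The matrix of constant terms has determinant $\pm b_2\cdots b_{n-1}$, which is a unit. Taking constant terms, we find $(a_1,b_1)=(Q(0))=\mathfrak m$. Modulo $\mathfrak m$ we have $A=F^{n-1}$, so $A(0)\in\mathfrak m$ and $B(0)$ is a unit.

Now reduce the first row modulo the left ideal generated by $F-a_1$. The remainder of $F^j$ is $a_1^{1+p+\dots+p^{j-1}}$, and $F^jb_1=b_1^{p^j}F^j$. Hence
\[
a_1^{1+p+\dots+p^{n-1}}=b_1\bigl(B(0)+\text{an element of }\mathfrak m\bigr).
\]
This proves (2). In particular $b_1\neq0$, so $U_n$ is non-empty.
\end{proof}

\subsection{Proof of Theorem \ref{model}(1)}

By Lemma \ref{purity}, every component of $N_n$ has dimension at least $n-1$. The locus $t_i=0$ in $N_n$ is $N_i\times N_{n-i}$, which has dimension $n-2$ by induction. So $N_n^\circ$ is dense, and $N_n$ has pure dimension $n-1$.

The group $G=\mu_{p+1}^n$ of diagonal matrices $D=\mathrm{diag}(\zeta_1,\dots,\zeta_n)$ acts on $N_n$ by $T\mapsto DTD$. Its subgroup $\{\zeta_1=1\}$ acts by $d_i\mapsto\zeta_id_i$, and it is the group of the Kummer cover. The scalar matrices preserve each component, because the components are cones. Hence $G$ permutes the components transitively.

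Let $\Xi_n\subset(\mathbb Z/(p+1))^n$ be the group of characters of $G$ that are trivial on the stabilizer of a component. Its order is the number of components. By Kummer theory, $\chi=(\chi_1,\dots,\chi_n)$ lies in $\Xi_n$ if and only if $\sum\chi_i=0$ and
\begin{equation}\label{kummer}
\prod_{j=1}^{n-1}b_j^{\chi_1+\dots+\chi_j}\quad\text{is a $(p+1)$-th power in } k(U_n).
\end{equation}
Reversing the order of the basis preserves $N_n$. So $\Xi_n$ is stable under reversing the coordinates.

We prove by induction on $n$ that:
\begin{itemize}
\item[(a)] an element of $\Xi_n$ with $\chi_1=0$ or $\chi_n=0$ is zero;
\item[(b)] $\Xi_n=0$ if $n$ is odd.
\end{itemize}
Both are clear for $n=1$. If $\chi\in\Xi_n$ has $\chi_1=0$, then restricting \eqref{kummer} to the divisor of Lemma \ref{divisor} gives $(\chi_2,\dots,\chi_n)\in\Xi_{n-1}$. For $n$ even, (a) now follows from (b) for $n-1$ and from the reversal symmetry.

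For $n$ odd, the order of $b_1$ along the divisor is congruent to $1$ modulo $p+1$. So \eqref{kummer} forces $\chi_1=0$ for every $\chi\in\Xi_n$. By symmetry $\chi_n=0$ as well. Then $(\chi_2,\dots,\chi_n)\in\Xi_{n-1}$ has last coordinate zero, and it vanishes by (a) for $n-1$. This proves (a) and (b).

By (a), there are at most $p+1$ components. Moreover, \emph{the first factor of $G$ permutes them transitively, and so does the last.} \qed

\subsection{Proof of Theorem \ref{model}(2)}

Let $\mathcal C$ be the set of components of $L_n^+\cap\cN$. Each of them is a cone of dimension at least $n$. It therefore contains a component of the hyperplane section $N_n$. At the points of $N_n^\circ$, the intersection $L_n^+\cap\cN$ is transverse, hence smooth of dimension $n$. So $\mathcal C$ is a quotient of the set of components of $N_n$, and it remains to show that $\mathcal C$ has one element.

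The finite unitary group
\[
\mathrm U_2=\{u\in \mathrm{GL}_2(k)\mid u\,u^{(p),t}=1\}
\]
acts on the first two coordinates by $T\mapsto u^{-1}Tu^{(p)}$. This action preserves $L_n^+\cap\cN$. It contains the action of the first factor of $G$, so it is transitive on $\mathcal C$.

The action also commutes with the last factor of $G$, which is abelian and transitive on $\mathcal C$. A transitive abelian permutation group is its own centralizer. Hence $\mathrm U_2$ acts on $\mathcal C$ through a cyclic group of order dividing $p+1$. The subgroup $\mathrm{SU}_2\cong\mathrm{SL}_2(\mathbb F_p)$ is generated by elements of order $p$, so it acts trivially. It is now enough to find a subgroup $\Gamma\subset\mathrm U_2$ that fixes a component and satisfies $\Gamma\cdot\mathrm{SU}_2=\mathrm U_2$.

By Lemma \ref{divisor}, we can choose $T\in N_n^\circ$ with $s_1=a_1\ne0$. Put
\[
\Psi(z)=1+z\,(Te_1)e_1^t .
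\]
This matrix differs from the identity only in its upper left $2\times2$ block. Its determinant is $1+zs_1$, and $\Psi(z)T=T+z(Te_1)(Te_1)^t$ is symmetric. Regard $\mathrm{GL}_2$ as the upper left block of $\mathrm{GL}_n$, and consider
\[
W=\{(z,g)\mid 1+zs_1\ne0,\ g\in\mathrm{GL}_2,\ g\,g^{(p),t}=\Psi(z)^{-1}\}.
\]
By the Lang--Steinberg theorem, $W$ is an \'etale $\mathrm U_2$-torsor over the punctured $z$-line.

The symmetry of $\Psi(z)T$ is equivalent to that of $g^{-1}Tg^{(p)}$. The latter matrix represents the same $p$-linear map as $T$ in another basis. We obtain an equivariant morphism
\[
W\to L_n^+\cap\cN,\qquad (z,g)\mapsto g^{-1}Tg^{(p)}.
\]

Let $W_0$ be the connected component of $(0,1)$, and let $\Gamma$ be its stabilizer. The image of $W_0$ is irreducible and contains the smooth point $T$. It therefore lies in exactly one element of $\mathcal C$, and $\Gamma$ fixes this element. Finally, the determinant identifies $W/\mathrm{SU}_2$ with the curve $w^{p+1}(1+zs_1)=1$. This curve is connected, so $\Gamma\cdot\mathrm{SU}_2=\mathrm U_2$. \qed

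\section{The $p$-rank zero locus near superspecial covers}\label{sec:local}

We now relate Theorem \ref{model} to the local geometry of $Z^0$.

\begin{defi}
An admissible cover $Y\to X$ is \emph{special} if all its nodes are ramified, all components of $X$ are rational, and the components $Y_i$ of the normalization of $Y$ have genus $1$ or $2$, with Frobenius equal to zero on $H^1(Y_i,\OO)$.
\end{defi}

At a special cover $\xi$, we have $H^1(Y,\OO)^-=\bigoplus H^1(Y_i,\OO)$. Choose an \'etale chart $U$ at $\xi$ and a frame of the bundle $H^1(Y,\OO)^-$. Frobenius is then given by a morphism $H\colon U\to\Mat_n$ with $H(\xi)=0$. Its differential $dH$ at $\xi$ depends only on the basis at $\xi$.

\begin{lm}\label{derivative}
There are bases of the spaces $H^1(Y_i,\OO)$ for which the image of $dH$ contains:
\begin{enumerate}
\item every symmetric matrix supported on the diagonal blocks;
\item the matrix $ww'^{\,t}+w'w^t$, for each node joining $y\in Y_i$ to $y'\in Y_j$ with $i\ne j$.
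\end{enumerate}
Here $w\in H^1(Y_i,\OO)$ and $w'\in H^1(Y_j,\OO)$ are the non-zero vectors that are Serre dual to the evaluation of differentials at $y$ and $y'$.
\end{lm}

\begin{proof}
Represent $v\in H^1(Y_i,\OO)$ by anti-invariant polar parts $\alpha$ at general points. Since Frobenius kills $v$, there is an anti-invariant rational function $g$ on $Y_i$ with polar parts $\alpha^p$. The differential $dg$ is regular and depends only on $v$. If $dg=0$, then $g$ is a $p$-th power and $v=0$. Thus $v\mapsto dg$ is a bijective $p$-linear map
\[
\beta\colon H^1(Y_i,\OO)\to H^0(Y_i,\omega)=H^1(Y_i,\OO)^\vee .
\]
A change of basis $\gamma$ replaces the matrix $C$ of $\beta$ by $\gamma^tC\gamma^{(p)}$. By the Lang--Steinberg theorem, we can choose a basis that $\beta$ sends to its dual basis.

Consider a deformation over $k[\epsilon]/(\epsilon^2)$, obtained from the trivial one by regluing formal neighbourhoods of finitely many points, away from the poles of $\alpha$. The same polar parts $\alpha$ define a lift of $v$, and its Frobenius image is represented by $\alpha^p$. The function $g$ vanishes at the ramification points, so it extends by zero to all of $Y$. Subtracting its coboundary leaves a cocycle supported at the reglued points. Up to a common sign, this cocycle is as follows.
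\begin{enumerate}
\item Reglue at general points of $Y_i$ by invariant local vector fields, representing a class $\theta\in H^1(Y_i,T_{Y_i})^+$. The cocycle is $\epsilon\,\theta(g)$, which represents $\epsilon\,\theta\cup\beta(v)$.
\item At the given node, replace the equation $uu'=0$ by $uu'=\epsilon$, where $u,u'$ are anti-invariant parameters at $y,y'$. If $g=cu+\cdots$, then this power series restricts to $c\epsilon/u'$ on the other branch. Here $c=\langle w,\beta(v)\rangle$, and the class of $1/u'$ is $w'$. The same formula holds with $i$ and $j$ exchanged. Classes on the other components give zero.
\end{enumerate}

In the chosen bases, the first deformation gives the matrix of the symmetric form $(\omega,\omega')\mapsto\langle\theta,\omega\omega'\rangle$. All symmetric forms arise in this way, because $\mathrm{Sym}^2H^0(Y_i,\omega)\to H^0(Y_i,\omega^2)^+$ is an isomorphism in genus $1$ and $2$. The second deformation gives $ww'^{\,t}+w'w^t$.
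\end{proof}

\begin{prop}\label{unibranch}
Let $n\ge3$, and let $\xi$ be a special cover. Assume that the image of $dH$ contains $L_n^+$, or that $n$ is odd and it contains $L_n$. Then exactly one component of $Z^0$ passes through $\xi$, and this component contains good points.
\end{prop}

\begin{proof}
Let $L$ be the space in the hypothesis. Choose a smooth subvariety $M\subset U$ through $\xi$ whose tangent space is mapped isomorphically onto $L$ by $dH$. Let $\widetilde M$ be its blow-up at $\xi$, with exceptional divisor $E=\mathbb P(L)$.

Locally on $\widetilde M$ we have $H=x\widetilde H$, where $x$ is an equation of $E$ and $\widetilde H|_E$ is the inclusion of an affine chart of $\mathbb P(L)$ in $L$. Since $\cN$ is a cone, the loci $\widetilde H^{-1}(\cN)$ glue to a closed subset $\widetilde Z\subset\widetilde M$. By Lemma \ref{purity}, its components have codimension at most $n$.

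By Theorem \ref{model}, the intersection $\widetilde Z\cap E=\mathbb P(L\cap\cN)$ is irreducible of codimension $n$ in $E$. Its general point is good for $\widetilde H|_E$, hence for $\widetilde H$. Every component of $\widetilde Z$ that meets $E$ contains this point, and $\widetilde Z$ is smooth there. So exactly one component of $\widetilde Z$ meets $E$. It has codimension $n$, it is not contained in $E$, and its general point is good for $H|_M$.

All components of $Z^0\cap M$ have positive dimension. It follows that only one of them, say $Z'$, passes through $\xi$. It has codimension $n$ in $M$, and its general point is good for $H$.

A component of $Z^0\subset U$ through $\xi$ meets $M$ in codimension at most $n$, so it contains $Z'$. Since $Z^0$ is smooth at good points, there is only one such component.
\end{proof}

\section{Irreducibility of the $p$-rank strata}

We first treat $p$-rank zero. Let $\Lambda\subset\cM_{0,4}$ be the finite set of supersingular points. We need one global fact about abelian surfaces.

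\begin{lm}\label{surfaces}
The curve $Z^0_{0,6}$ is connected. Two of its components can meet only at special covers.
\end{lm}

\begin{proof}
Let $N\ge3$ be prime to $p$, and consider the moduli space of principally polarized abelian surfaces with symplectic level $N$ structure. Its supersingular locus is a connected curve \cite[Section 7]{Oo01}, and the singular points of this curve are the superspecial points \cite{Ko,KO}. Take $N=4$ and divide by a finite group. We find that the supersingular locus with level $2$ structure is connected, and that its components meet only at superspecial points.

Ordering the six branch points amounts to choosing a level $2$ structure. So the Torelli map is a proper bijection from the compact type locus of $\mm_{0,6}$ onto the coarse moduli space with level $2$ structure. It identifies the two curves, and the superspecial points correspond to the special covers.
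\end{proof}

\begin{trm}\label{zero}
For $h\ge1$ and $n\ge3$, the locus $Z^0_{h,r}$ is irreducible. It contains good points, and it contains a cover for which all components of $X$ are rational.
\end{trm}

\begin{proof}
Let $S$ be a component. We proceed in three steps.

\medskip
\noindent\emph{Step 1: $h=1$ and $n=3$.}
For $\lambda\in\Lambda^3$, let $\xi(\lambda)\in\rr_{1,6}$ be the following special cover. The base is a triangle of rational curves $X_1,X_2,X_3$, carrying the branch points $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. The four special points of $X_i$ have modulus $\lambda_i$.

By Lemma \ref{ram} and $(\star)$, the component $S$ contains the image of a component of $Z^0_{0,8}$, with two labels $a,b$ glued together. Apply Lemma \ref{triples} and $(\star)$ first to the triple $\{a,1,2\}$, and then to the triple $\{b,5,6\}$. This shows that $S$ contains some $\xi(\lambda)$.

Now fix $\lambda_3$, and attach $X_3$ at two branch points of a varying cover in $Z^0_{0,6}$. This gives a connected curve $\Sigma\subset Z^0_{1,6}$, which contains $\xi(\lambda_1',\lambda_2',\lambda_3)$ for all $\lambda_1',\lambda_2'\in\Lambda$.

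At every special cover on $\Sigma$, the image of $dH$ contains $L_3$, for a suitable ordering of the basis. To see this, we apply Lemma \ref{derivative} in two cases.
\begin{itemize}
\item If $Y$ has three elliptic components, its dual graph is connected and so contains a path through all three vertices.
\item If $Y$ has a component of genus two, the evaluations at the two attaching Weierstrass points are linearly independent. The image of $dH$ then contains all symmetric matrices.
\end{itemize}
By Proposition \ref{unibranch}, each of these special covers lies on only one component of $Z^0_{1,6}$. So if $S$ contains one of them, it contains every component of $\Sigma$ through it. By Lemma \ref{surfaces}, we get $\Sigma\subset S$.

We can therefore change $\lambda_1$ and $\lambda_2$ freely. The same argument with $\lambda_1$ fixed allows us to change $\lambda_3$. Hence $S$ contains every $\xi(\lambda)$. Since only one component passes through such a point, $Z^0_{1,6}$ is irreducible.

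\medskip
\noindent\emph{Step 2: $h=1$ and $n\ge4$.}
Here $r=2n\ge8$, and by induction $Z^0_{1,r-2}$ is irreducible. By Lemmas \ref{ram} and \ref{triples}, the component $S$ meets some $D_\sigma$. By $(\star)$, it contains the image of $Z^0_{1,r-2}\times\{\lambda\}$ for some $\lambda\in\Lambda$.

Let $\tau$ be a triple disjoint from $\sigma$, and let $\lambda'\in\Lambda$. The locus $Z^0_{1,r-2}$ contains a cover on which $\tau$ lies on a rational tail of modulus $\lambda'$, because $Z^0_{1,r-4}$ is non-empty. Apply $(\star)$ at the corresponding point of $D_\tau$. We find that $S$ contains the image of $Z^0_{1,r-2}\times\{\lambda'\}$ in $D_\tau$. As $\lambda'$ was arbitrary, $S$ contains $Z^0\cap D_\tau$. By the connectedness of the graph of triples, this holds for every triple $\tau$.

Fix a special cover $\xi_n\in\rr_{1,r}$ with $n$ elliptic components, whose dual graph is the path $1,2,\dots,n$ together with an edge from $1$ to $3$. The last component carries three branch points. So $\xi_n$ lies on some $D_\tau$, and hence on $S$. By Lemma \ref{derivative}, the image of $dH$ at $\xi_n$ contains $L_n^+$. Proposition \ref{unibranch} now shows that $S$ is the only component.

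\medskip
\noindent\emph{Step 3: $h\ge2$.}
We use induction on $h$, with $n$ fixed. By Lemma \ref{ram} and $(\star)$, the component $S$ contains the image of the irreducible locus $Z^0_{h-1,r+2}$.

Put $\xi_3=\xi(\lambda)$ for a fixed $\lambda$. Then $S$ contains the special cover obtained from $\xi_n$ by gluing its last $h-1$ pairs of branch points. The dual graph of this cover contains that of $\xi_n$, so the image of $dH$ again contains $L_n^+$. By Proposition \ref{unibranch}, $S$ is the only component.

\medskip
In all three steps, Proposition \ref{unibranch} also provides good points, and the special cover used has only rational components in its base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be a component of $Z^f$. By Proposition \ref{down}, it meets $Z^0$. By Lemma \ref{purity}, the intersection has codimension at most $f$ in $V$. Proposition \ref{dim} and Theorem \ref{zero} then give $Z^0\subset V$.

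So every component of $Z^f$ passes through the good points of $Z^0$, at which $Z^f$ is smooth. Hence $Z^f$ is irreducible. By Proposition \ref{dim}, it has codimension $n-f$, and it lies neither in the boundary nor in $Z^{f-1}$. Thus $\cR^f_{h,r}$ is a dense open subset of $Z^f$.

At a good point the kernel of Frobenius has dimension one. At a cover whose base has only rational components, Frobenius is bijective on $H^1(X,\OO_X)$. Having a kernel of dimension at most one and having an ordinary base are open conditions. Both therefore hold at the general point of $Z^f$.
\end{proof}

\begin{rmk}\label{sharp}
Theorem \ref{main} fails for $n=2$. The locus $Z^0_{3,0}$ contains the covers of type W built from all supersingular curves of genus two, and their Prym varieties are the Jacobians of these curves. So $Z^0_{3,0}$ maps onto a dense subset of the supersingular locus of $\cA_2$. That locus is reducible for $p\ge13$, see \cite{KO}. By Proposition \ref{dim}, the stratum $\cR^0_{3,0}$ is then reducible as well.
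\end{rmk}

\end{document}
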